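\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bq}{\mathbb Q}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bk}{\mathbb K}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{The homology localization of a finite complex\\ can have uncountable length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\bq$-completion of a finite complex is the realization of its Lie model, and its homotopy groups are pronilpotent. Those of the Bousfield homology localization, which the completion approximates, are only transfinitely nilpotent. We construct a finite $2$-complex such that, for every subring $R\subset\bq$, the lower central series of $\pi_2$ of its $HR$-localization has length $\omega_1$. No countable complex exceeds this bound. It is also attained by the $HR$-localization of a countable group.
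\end{abstract}

\section*{Introduction}

Let $R$ be a subring of $\bq$. The Bousfield localization $X\to X_R$ is the terminal $R$-homology equivalence out of $X$ \cite{bous}. For $R=\bq$ it is approximated by the Bousfield-Kan completion $X^\wedge_\bq$ \cite{bouskan}, and the two agree exactly when $X$ is $\bq$-good. F\'elix, Fuentes and Murillo \cite{ffm} show that $X^\wedge_\bq$ is the inverse limit of the realizations $\langle L/L^k\rangle$ of the nilpotent quotients of the minimal Lie model $L$ of $X$. It is natural to ask how far the localization can be from this explicit limit when $X$ is a finite complex.

Bousfield's measure of this distance is an ordinal \cite{bous2}. For a module $M$ over a group $\pi$ with augmentation ideal $I$, put
$$
I^0M=M,\qquad I^{\alpha+1}M=I\,(I^\alpha M),\qquad I^\lambda M=\bigcap_{\alpha<\lambda}I^\alpha M\quad\text{for $\lambda$ a limit}.
$$
We use the same notation for $\pi$ itself, with $I^{\alpha+1}\pi=[\pi,I^\alpha\pi]$. The {\em length} is the least $\alpha$ for which $I^\alpha$ is trivial. Every homotopy group of $X_R$ has a length, which is the number of steps needed to build it by central extensions. If $X$ is finite, each $\langle L/L^k\rangle$ is nilpotent with finite dimensional homotopy groups, so every $\pi_n(X^\wedge_\bq)$ has length at most $\omega$.

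Consider the group with five generators and six relations
$$
G=\langle\, x,y,u,c,v\ \mid\ xux^{-1}=uc,\quad [x,c]=[x,v]=[y,u]=[y,c]=[y,v]=1\,\rangle,
$$
and let $K$ be its presentation complex. Our main result is:

\begin{theorem}\label{main}
Let $n\ge2$ and $X=K\vee S^n$. For every subring $R\subset\bq$, the module $\pi_n(X_R)$ has length $\omega_1$, the first uncountable ordinal.
\end{theorem}

This is the largest possible value:

\begin{theorem}\label{upper}
If $X$ is a connected countable complex, then $\pi_n(X_R)$ has length at most $\omega_1$ for all $n\ge1$.
\end{theorem}

Thus, already in dimension two, no countable transfinite sequence of central extensions leads from the homotopy of the Lie model to that of the localization. More precisely:

\begin{corollary}\label{coro}
There are a finite $2$-complex, and closed smooth manifolds of every dimension $d\ge4$, for which the kernel of $\pi_2(X_\bq)\to\pi_2(X^\wedge_\bq)$ has length $\omega_1$.
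\end{corollary}

The group $\pi_1(X_R)$ is the $HR$-localization of $\pi_1(X)$. If finite generation is not required, the bound is attained here too:

\begin{theorem}\label{group}
There is a countable group whose $HR$-localization has length $\omega_1$ for every subring $R\subset\bq$. In particular, its $H\bz$-length is $\omega_1$.
\end{theorem}

Earlier work on lengths concerns mainly fundamental groups. Bousfield showed that the $H\bz$-lengths of the Klein bottle group and of noncyclic free groups exceed $\omega$ \cite{bous2}. Ivanov and Mikhailov raised the bound for free groups to $\omega+2$ \cite{IM1}, and then to $\omega+\omega$ for every $R\subset\bq$ \cite{IM3}. They also gave the first finite $\bq$-bad space \cite{IM2}, and Golub has used \cite{ffm} to prove that many wedges are $\bq$-bad \cite{gol}. We know of no earlier finite complex for which one of these lengths was shown to be uncountable.

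The proof of Theorem \ref{main} rests on infinite sums of zeros. In a local module one can form sums $\sum_j r_jm_j$, where the $r_j$ lie in higher and higher powers of the augmentation ideal of a finitely generated free group. Suppose that every $r_j$ acts as zero. Then the sum does not depend on any finite set of its terms, so it lies at least as deep in the lower central series as the $m_j$ eventually do. Nevertheless it need not vanish. Iterating this operation produces elements of every countable depth, and the work is to show that they are nonzero. This requires infinitely many essentially independent relations among finitely many operators. We find them in the localization of $G$, using one transcendental element.

We borrow three ideas. Locality is handled through infinite systems of equations, as in \cite{fos}. Classes are detected by discontinuous maps on power series which are linear over a countable field of exponentials, as in \cite{IM2,gol}. Finally, the way in which six relations force infinitely many commutations is familiar from the groups of Baumslag \cite{bau} and of Bestvina and Brady \cite{bb}.

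Section 1 collects the facts on localization that we need. In Section 2 we first construct the deep elements, then the local modules that detect them, and deduce Theorem \ref{main}. Theorem \ref{upper} is proved along the way, and Theorem \ref{group} at the end.

\section{Preliminaries}

We write $[g,h]=ghg^{-1}h^{-1}$. A group homomorphism is an {\em $HR$-map} if it is bijective on $H_1(-;R)$ and surjective on $H_2(-;R)$. A group is {\em $HR$-local} if homomorphisms into it extend uniquely along $HR$-maps. Likewise, a $\pi$-module is {\em local} if maps into it extend uniquely along module maps that are bijective on $H_0(\pi;-)$ and surjective on $H_1(\pi;-)$. We use the following results of Bousfield; see also \cite{iv} for a summary.

\begin{itemize}
\item[(B1)] A connected space is $HR$-local if and only if all its homotopy groups are $HR$-local groups and $\pi_n$ is a local $\pi_1$-module for $n\ge2$ \cite[Theorem 5.5]{bous}.
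\item[(B2)] The class of $HR$-local groups is closed under limits and under central extensions by $R$-modules. The class of local modules is closed under limits and under {\em central extensions}, that is, extensions whose kernel has trivial action \cite{bous2}.
\end{itemize}

The next lemma is standard, cf.\ \cite{fos}.

\begin{lemma}\label{solve}
Let $\pi$ be an $HR$-local group and $M$ a local $\pi$-module.
\begin{itemize}
\item[{\em(i)}] A normal subgroup $N\subset \pi$ with $N=[\pi,N]$ is trivial, and so is a submodule $N\subset M$ with $N=IN$.
\item[{\em(ii)}] For $s,g_1,g_2,\ldots\in\pi$, the system $\xi_j=g_j[s,\xi_{j+1}]$, $j\ge1$, has a unique solution in $\pi$.
\item[{\em(iii)}] Every system $\xi_i=m_i+\sum_l a_{il}\,\xi_l$, with $m_i\in M$, $a_{il}\in I$ and finite sums, has a unique solution in $M$.
\end{itemize}
Solutions are also unique modulo $I^\beta\pi$, respectively $I^\beta M$, for every ordinal $\beta$.
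\end{lemma}

\begin{proof}
(i) By the usual exact sequences in low degree homology, the identity extends along the projection onto the quotient by $N$.

(ii) Attach to $K(\pi,1)$ a $1$-cell for each unknown and a $2$-cell for each equation. The inclusion is a homology equivalence, so it induces an $HR$-map of fundamental groups. Solutions are the retractions of this map.

(iii) The endomorphism $e_i\mapsto e_i-\sum a_{il}e_l$ of the free module on the $e_i$ is the identity on $H_0$, and $H_1$ vanishes. Apply $\Hom(-,M)$.

Finally, two solutions that agree modulo $I^\gamma$ agree modulo $I^{\gamma+1}$, and the last assertion follows by transfinite induction.
\end{proof}

Let $\Phi$ be the free group on three letters $x,y,z$, and let $J\subset\bz\Phi$ be the kernel of the augmentation $\varepsilon$. The Fox derivatives \cite{fox} are defined by
$$
r=\varepsilon(r)+\sum_{s\in\{x,y,z\}}(s-1)\,\partial_sr,\qquad r\in\bz\Phi,
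$$
and they satisfy $\partial_sJ^{d+1}\subset J^d$. A sequence $(r_j)$ in $\bz\Phi$ is {\em null} if, for each $d$, almost all $r_j$ lie in $J^d$. We call a $\Phi$-module {\em summable} if every system as in Lemma \ref{solve}(iii), with coefficients in $J$, has a unique solution. Examples are the modules killed by a power of $J$, their products, and local $\pi$-modules restricted along a homomorphism $\Phi\to\pi$.

Fix a sequence $(m_j)$ in a summable module. We define the elements $\sum_jr_jm_j$, for all null sequences $(r_j)$ at once, as the solution of the system
\begin{equation}\label{sum}
\sum_jr_jm_j=\sum_j\varepsilon(r_j)\,m_j+\sum_{s\in\{x,y,z\}}(s-1)\sum_j(\partial_sr_j)\,m_j .
\end{equation}
The first sum on the right is finite. By uniqueness of solutions:
\begin{itemize}
\item[(S1)] These sums are additive in $(m_j)$ and are preserved by $\Phi$-maps of summable modules.
\item[(S2)] They are the ordinary finite sums if almost all $m_j$ vanish, or if the module is killed by a power of $J$.
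\item[(S3)] In a local $\pi$-module $M$, the sum lies in $I^\beta M$ if all the $m_j$ do.
\end{itemize}

For every countable ordinal $\alpha>0$ we fix a sequence $\alpha_1\le\alpha_2\le\cdots$ of ordinals smaller than $\alpha$ such that, for each $\beta<\alpha$, almost all $\alpha_j$ are at least $\beta$. The sequence may be constant when $\alpha$ is a successor.

\section{Localizations of uncountable length}

\subsection{Hidden relations in the localization of $G$}

We first describe a local group receiving $G$. Consider the additive groups $\mathfrak y=\bq[[T]]$ and $\mathfrak m=\bq[[U,C]]$. Let $(s,t)\in\bq^2$ act on $\mathfrak m$ as multiplication by $e^{sU+tC}$, and put
$$
A=\mathfrak y\times(\mathfrak m\rtimes\bq^2),\qquad \Gamma=A\rtimes\{x^r\}_{r\in\bq}.
$$
Here $x^r$ acts on $\mathfrak y$ by $e^{rT}$, on $\mathfrak m$ by the substitution $U\mapsto U+rC$, and on $\bq^2$ by $(s,t)\mapsto(s,t+rs)$. Truncating the power series exhibits $\Gamma$ as an inverse limit of rational nilpotent groups, so $\Gamma$ is $HR$-local. There is a homomorphism $G\to\Gamma$ given by
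$$
x\mapsto x^1,\qquad y\mapsto1\in\mathfrak y,\qquad v\mapsto1\in\mathfrak m,\qquad u\mapsto(1,0),\qquad c\mapsto(0,1).
$$

Let $\bk\subset\bq((U))$ be the countable subfield generated by the series $e^{sU}$, $s\in\bq$. There are countably many nontrivial homogeneous linear differential equations over $\bk$, and each has a finite dimensional $\bq$-space of solutions in $\bq((U))$. We can therefore fix $\epsilon_j\in\{0,1\}$ such that the derivatives $f,f',f'',\ldots$ of
$$
f(U)=\sum_{j\ge1}\epsilon_j\,(e^U-1)^{j-1}
$$
are linearly independent over $\bk$.

Now let $G\to\pi$ be any homomorphism to an $HR$-local group. Solve the system $z_j=v^{\epsilon_j}[u,z_{j+1}]$ in $\pi$ and put $z=z_1$. The elements $x,y,z$ define a homomorphism $\Phi\to\pi$, which is natural in $\pi$. For $\pi=\Gamma$ we get $z=f\in\mathfrak m$, so that $y,z\in A$.

In $\bz\Phi$ put $y_i=x^iyx^{-i}$ and
$$
\phi_k=\sum_{i=0}^k(-1)^{k-i}\binom ki(y_i-1),\qquad \rho_k=(z-1)\phi_k-\phi_k(z-1).
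$$

\begin{lemma}\label{rel}
The element $\rho_k$ lies in $J^{k+2}$ and maps to zero in $\bz\pi$.
\end{lemma}

\begin{proof}
We have $\phi_{k+1}=x\phi_kx^{-1}-\phi_k=\bigl((x-1)\phi_k-\phi_k(x-1)\bigr)x^{-1}$, so $\phi_k\in J^{k+1}$. In $G$, the subgroup $\langle u,c,v\rangle$ is normalized by $x$ and centralized by $y$. Hence it is centralized by every $y_i$. Conjugation by $y_i$ thus preserves the system defining $z$, and by uniqueness $y_i$ commutes with $z$ in $\pi$.
\end{proof}

Write $q_k=\partial_x\rho_k\in J^{k+1}$. From $y_i-1=(x^i-1)(y-1)x^{-i}+(y-1)x^{-i}$ we obtain
\begin{equation}\label{qk}
q_k=-\sum_{i=0}^k(-1)^{k-i}\binom ki\sum_{0\le l<i}(y_l-1)\,x^{l-i}\,(z-1).
\end{equation}

\subsection{Elements of every countable depth}

Let $k_1<k_2<\cdots$ be a sequence of positive integers, to be specified in \S\ref{tests}. For a sequence $(m_j)$ in a local $\pi$-module $M$, set
$$
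W(m_1,m_2,\ldots)=\sum_j\rho_{k_j}m_j .
$$
By Lemma \ref{rel}, (S1) and (S2), this element does not change when finitely many $m_j$ are replaced by zero. Define natural additive maps $b_\alpha\colon M\to M$, for countable $\alpha$, by
$$
b_0(m)=m,\qquad b_\alpha(m)=W\bigl(b_{\alpha_1}(m),b_{\alpha_2}(m),\ldots\bigr).
$$

\begin{proposition}\label{deep}
$b_\alpha(M)\subset I^\alpha M$.
\end{proposition}

\begin{proof}
Let $\beta<\alpha$. By induction, almost all $b_{\alpha_j}(m)$ lie in $I^\beta M$, and we may replace the others by zero. Since $\varepsilon(\rho_k)=0$, formula (\ref{sum}) and (S3) give $b_\alpha(m)\in I^{\beta+1}M$.
\end{proof}

It remains to find local $\Gamma$-modules on which $b_\alpha$ is nonzero.

\subsection{Test modules}\label{tests}

In this subsection and the next, all modules are $\bq\Gamma$-modules, and $\otimes$, $\Hom$ and duals are taken over $\bq$.

\begin{definition}
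A module $V$ is {\em triangular} if it has a well-ordered basis such that $(g-1)e$ is a combination of earlier basis vectors, for every basis vector $e$ and every $g\in\Gamma$.
\end{definition}

Tensor products of triangular modules are triangular, with the lexicographic order. For $r\ge1$ put
$$
\nu_r=\sum_{t=0}^{r-1}x^{t/r}\in\bq\Gamma,\qquad\text{so that}\qquad x-1=(x^{1/r}-1)\,\nu_r .
$$
The following statement expresses the independence of the relations $\rho_k$.

\begin{proposition}\label{test}
For each $k\ge1$ there are a triangular module $V_k$, an element $w_k$ of $N_k=V_k^*$ and an integer $d(k)$ such that:
\begin{itemize}
\item[{\em(i)}] $J^{d(k)}N_k=0$.
\item[{\em(ii)}] If $2d<k$, $r\ge1$ and $g_1,\dots,g_d\in A$, then $\nu_rq_kw_k\notin\sum_{i=1}^d(g_i-1)N_k$.
\end{itemize}
\end{proposition}

\begin{proof}
We take $N_k=N'\otimes N''$ with the following factors. The first is the finite dimensional module
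$$
N'=\bq\mathbf 1\oplus\bq[T]/(T^k).
$$
An element $\eta\in\mathfrak y$ sends $\mathbf 1$ to $\mathbf 1+\eta$ and fixes the second summand. The element $x^r$ fixes $\mathbf 1$ and acts on the second summand by $e^{rT}$. The subgroup $\mathfrak m\rtimes\bq^2$ acts trivially.

For the second factor let $P=\mathfrak m/C^k\mathfrak m$. Let $\Psi$ be the space of $\bq^2$-invariant bilinear forms $\psi\colon P\times P\to\bq$ that are $U$-adically continuous in the second variable. For $\mu,p\in P$ denote by $\langle\mu,p\rangle\in\Psi^*$ the evaluation at $(\mu,p)$. Put
$$
N''=P\oplus\Psi^* .
$$
The group $\bq^2\rtimes\{x^r\}$ acts on both summands in the natural way, $\mathfrak y$ acts trivially, and $\mu\in\mathfrak m$ acts by $(p,\tau)\mapsto(p,\tau+\langle\mu,p\rangle)$.

On $P$ we have $x^r=e^{rD}$, where $D=C\,\partial/\partial U$ is nilpotent. Hence $x^r=e^{rD}$ also on $\Psi$ and $\Psi^*$, for the induced nilpotent operator $D$, which satisfies $D\langle\mu,p\rangle=\langle D\mu,p\rangle+\langle\mu,Dp\rangle$. The module $N''$ is the dual of $P^\vee\oplus\Psi$, where $P^\vee$ is the continuous dual of $P$. The submodule $P^\vee$ is an increasing union of finite dimensional unipotent modules. On the quotient $\Psi$, the group $A$ acts trivially and $D$ is nilpotent. Thus $N''$, and therefore $N_k$, is the dual of a triangular module. Both $N'$ and $N''$ have finite filtrations on whose quotients $x,y,z$ act trivially, and this gives (i).

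Put $w_k=\mathbf 1\otimes1$ and $\zeta=\langle f,1\rangle$. Then $(z-1)w_k=\mathbf 1\otimes\zeta$. Regard $\bq[T]/(T^k)\otimes\Psi^*$ as a module over $\bq[[T,D]]$. Since
$$
\sum_{0\le l<i}e^{lT}e^{(l-i)D}=\frac{e^{iT}-e^{-iD}}{e^{T+D}-1},
$$
formula (\ref{qk}) gives
$$
q_kw_k=-\frac{(e^T-1)^k-(e^{-D}-1)^k}{e^{T+D}-1}\,(1\otimes\zeta).
$$
The lowest homogeneous part of this fraction is $\sum_{l+l'=k-1}T^l(-D)^{l'}$. The element $\nu_r$ acts as a power series in $T+D$ with constant term $r$. Moreover $D^{l'}\zeta=\langle C^{l'}f^{(l')},1\rangle$. Therefore
$$
\nu_rq_kw_k=\sum_{0\le l,l'<k}a_{ll'}\;T^l\otimes\langle C^{l'}f^{(l')},1\rangle,
$$
where $a_{ll'}=0$ for $l+l'<k-1$ and $a_{ll'}\ne0$ for $l+l'=k-1$. In particular, the matrix $(a_{ll'})$ is invertible.

Let $\eta_i\in\mathfrak y$ and $\mu_i\in\mathfrak m$ be the components of $g_i$. To each linear form $\ell$ on $\bq[T]/(T^k)$ that vanishes on $\eta_1,\dots,\eta_d$ we attach
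$$
\mu_\ell=\sum_{l'}\Bigl(\sum_la_{ll'}\,\ell(T^l)\Bigr)C^{l'}f^{(l')}\in P .
$$
The vectors of coefficients form a subspace of $\bq^k$ of dimension at least $k-d>d$. Hence the lowest power of $C$ occurring in $\mu_\ell$ takes at least $d+1$ different values as $\ell$ varies.

Consider the rings $\Lambda_0=\bk[C]/(C^k)\subset\Lambda=\bq((U))[C]/(C^k)$, and let $E\subset\Lambda$ be the $\Lambda_0$-submodule generated by $\mu_1,\dots,\mu_d$. Suppose that all the $\mu_\ell$ lie in $E$. Multiplying by powers of $C$, we find $d+1$ of the elements $C^{k-1}f^{(l')}$ in $E$. They are linearly independent over $\bk$ and are killed by $C$. This is impossible, because
$$
\dim_\bk\ker(C\colon E\to E)=\dim_\bk E/CE\le d .
$$
So we can fix $\ell$ with $\mu_\ell\notin E$.

The ring $\Lambda_0$ is an injective cogenerator over itself. Hence there is a $\Lambda_0$-linear map $\lambda\colon\Lambda\to\Lambda$ that kills $E$ but not $\mu_\ell$. After multiplying $\lambda$ by an element of $\Lambda$, we may assume that $\lambda(\mu_\ell)=U^{-1}C^{k-1}$. Define
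$$
\psi(\mu,p)=\text{the coefficient of $U^{-1}C^{k-1}$ in }\ \lambda(\mu)\cdot p(-U,-C).
$$
This form is continuous in $p$. It is $\bq^2$-invariant because $e^{sU+tC}\in\Lambda_0$. So $\psi\in\Psi$, and we have $\psi(\mu_i,-)=0$ and $\psi(\mu_\ell,1)=1$.

Extend $\ell$ by zero on $\mathbf 1$, and view $\psi$ as a linear form on $N''$ vanishing on $P$. Both forms are invariant under every $g_i$. Thus $\ell\otimes\psi$ vanishes on $\sum(g_i-1)N_k$, while its value on $\nu_rq_kw_k$ is $\psi(\mu_\ell,1)=1$. This proves (ii).
\end{proof}

We now fix the increasing sequence $(k_j)$ so that
\begin{equation}\label{growth}
k_{j+1}\ge d(k_j)\qquad\text{and}\qquad k_{j+1}\ge j\,k_j .
\end{equation}

\subsection{Modules that detect $b_\alpha$}

\begin{definition}
We define by recursion when a pair of modules $M'\subset M$ has {\em level $\alpha$}. We require that $M'$ be the dual of a triangular module, and that $M/M'$ be a product, possibly empty, of modules each of which is the larger member of a pair of level less than $\alpha$.
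\end{definition}

Such a module $M$ is local. Indeed, $M/M'$ is local by induction. The annihilators in $M'=V^*$ of the initial segments of the basis of $V$ exhibit $M$ as a transfinite tower of central extensions and inverse limits over $M/M'$, so (B2) applies.

If $V$ is triangular and $(M,M')$ has level $\alpha$, then so does $(\Hom(V,M),\Hom(V,M'))$. This follows by induction, since $\Hom(V,-)$ is exact, preserves products and sends $V'^*$ to $(V\otimes V')^*$.

\begin{lemma}\label{level}
If $(M,M')$ has level $\alpha$, then $b_\beta(M)\subset M'$ for $\beta\ge\alpha$, and $b_\beta(M)=0$ for $\beta>\alpha$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. If $\beta\ge\alpha$, then $b_\beta$ vanishes on every factor of $M/M'$, which gives the first assertion. If $\beta>\alpha$, almost all $\beta_j$ are at least $\alpha$. Hence $b_\beta(m)$ is the value of $W$ on a sequence in $M'$, and it suffices to show that $W$ vanishes on $M'=V^*$.

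Since $\Phi$ is finitely generated, induction along the basis shows that each vector of $V$ is killed by a power of $J$. So $V^*$ embeds in a product of $\Phi$-modules each killed by a power of $J$, namely the duals of the cyclic $\bq\Phi$-submodules of $V$. In each of these, $W$ is a finite sum of zeros by (S2).
\end{proof}

\begin{lemma}\label{onto}
Let $(M,\bq e)$ have level $\alpha$, and suppose that $b_\alpha(m)=e\ne0$. For every triangular $V$ and every $w\in V^*$ there is $h\in\Hom(V,M)$ with $b_\alpha(h)=w\otimes e$.
\end{lemma}

\begin{proof}
By Lemma \ref{level} we can write $b_\alpha(w\otimes m)=\theta_V(w)\otimes e$. The map $\theta_V\colon V^*\to V^*$ is additive and natural in $V$, and it is the identity when $V=\bq$. It is therefore bijective, by transfinite induction along the basis of $V$: use the five lemma at successor stages and inverse limits at limit stages.
\end{proof}

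Denote by $I_AM$ the span of the elements $(g-1)m$ with $g\in A$ and $m\in M$. The core of the argument is the next result. Its last condition is what allows the induction to continue.

\begin{proposition}\label{detect}
For every countable $\alpha$ there are a pair $(M,\bq e)$ of level $\alpha$ and an element $m\in M$ such that
$$
b_\alpha(m)=e\qquad\text{and}\qquad e\notin I_AM .
$$
\end{proposition}

\begin{proof}
For $\alpha=0$ take $M=\bq e$ and $m=e$. Let $\alpha>0$, and let $(M_j,\bq e_j)$ be a pair as in the statement for $\alpha_j$. The module $H_j=\Hom(V_{k_j},M_j)$ forms a pair of level $\alpha_j$ with its submodule $N_{k_j}\otimes e_j\cong N_{k_j}$. By Lemma \ref{onto} there is $h_j\in H_j$ with $b_{\alpha_j}(h_j)=w_{k_j}\otimes e_j$. Put
$$
H=\prod_jH_j,\qquad h=(h_j).
$$
Since $\alpha>\alpha_j$ for all $j$, Lemma \ref{level} gives $b_\alpha(h)=0$. By (\ref{sum}) this means that
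\begin{equation}\label{cycle}
(x-1)\xi+(y-1)\xi'+(z-1)\xi''=0,\qquad\text{where}\quad \xi=\sum_jq_{k_j}\,b_{\alpha_j}(h),
\end{equation}
and $\xi',\xi''$ are the analogous sums for $\partial_y,\partial_z$.

We claim that $\nu_r\xi\notin I_AH$ for every $r\ge1$. The $i$-th component of $\xi$ is
$$
\xi_i=\sum_{j<i}q_{k_j}\,b_{\alpha_j}(h_i)\ +\ q_{k_i}w_{k_i}\otimes e_i\ +\ \sum_{j>i}q_{k_j}\,b_{\alpha_j}(h_i).
$$
For $j>i$, the element $b_{\alpha_j}(h_i)$ lies in $N_{k_i}\otimes e_i$ by Lemma \ref{level}. Also $q_{k_j}\in J^{d(k_i)}$ by (\ref{growth}). So the last sum is zero, by Proposition \ref{test}(i) and (S2). By (\ref{qk}), the product of $\nu_r$ with the first sum lies in $\sum_g(g-1)H_i$, where $g$ runs through the $rk_{i-1}$ elements
$$
x^{t/r}y_l\,x^{-t/r}\in A,\qquad 0\le t<r,\quad 0\le l<k_{i-1}.
$$
Suppose that $\nu_r\xi\in I_AH$. Then $\nu_r\xi\in\sum_{t=1}^d(g_t-1)H$ for finitely many $g_t\in A$, and the number $d$ does not depend on $i$. It follows that
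$$
\nu_rq_{k_i}w_{k_i}\otimes e_i\in\sum_g(g-1)H_i
$$
for a set of at most $d+rk_{i-1}$ elements $g\in A$. As $e_i\notin I_AM_i$, there is an $A$-invariant linear form on $M_i$ sending $e_i$ to $1$. It induces an $A$-map $H_i\to N_{k_i}$, and so $\nu_rq_{k_i}w_{k_i}\in\sum_g(g-1)N_{k_i}$. For large $i$ we have $2(d+rk_{i-1})<k_i$ by (\ref{growth}). This contradicts Proposition \ref{test}(ii), and the claim is proved.

The quotient $\overline H=H/I_AH$ is a module over $B=\bq[\Gamma/A]$. The augmentation ideal $\mathfrak a$ of $B$ is the directed union of the free modules $(x^{1/r}-1)B$. In $(x^{1/r}-1)B\otimes_B\overline H\cong\overline H$, the element $(x-1)\otimes\overline\xi$ corresponds to $\nu_r\overline\xi$, which is nonzero by the claim. Hence there is a linear form $\delta$ on $\mathfrak a\otimes_B\overline H$ with $\delta((x-1)\otimes\overline\xi)=1$.

Define $M=H\oplus\bq e$, where $\Gamma$ fixes $e$ and
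$$
g\cdot p=gp+\delta\bigl((\overline g-1)\otimes\overline p\bigr)\,e,\qquad g\in\Gamma,\ p\in H .
$$
This is an action because $gg'-1=(g-1)g'+(g'-1)$. The pair $(M,\bq e)$ has level $\alpha$. The subgroup $A$ preserves the summand $H$, so $e\notin I_AM$.

Finally, let $m=h\in M$. By (\ref{sum}), the element $b_\alpha(m)$ is the left side of (\ref{cycle}) computed in $M$, for some lifts of $\xi,\xi',\xi''$. Since $y,z\in A$, only the first term contributes to the coefficient of $e$. Thus $b_\alpha(m)=\delta((x-1)\otimes\overline\xi)\,e=e$.
\end{proof}

\subsection{The upper bound}

We use the Kunen-Martin theorem: a well-founded analytic relation on a Polish space has countable rank \cite[Theorem 31.1]{kec}.

\begin{proof}[Proof of Theorem \ref{upper}]
Regard $X$ as a countable simplicial subset of the Kan complex $X_R$. Call a connected countable Kan complex $Z\supset X$ {\em admissible} if $H_*(Z,X;R)=0$. Such a $Z$ maps to $X_R$ under $X$, uniquely up to homotopy. Conversely, every countable set of simplices of $X_R$ lies in an admissible subcomplex. To see this, alternately adjoin countably many simplices that fill horns and that bound relative cycles, and take the union.

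Consider pairs $(Z,F)$, with $Z$ admissible and $F\subset\pi_n(Z)$ finite. Write $(Z',F')\prec(Z,F)$ if some map $Z\to Z'$ under $X$ sends $F$ into $IN'$. Here $N'$ is the submodule of $\pi_n(Z')$ generated by $F'$, or the normal closure of $F'$ if $n=1$. If simplices are coded by natural numbers, these pairs form a Borel subset of a Polish space and $\prec$ is analytic.

Let $g\in\pi_n(X_R)$ be nontrivial, and represent it in an admissible subcomplex $Z_0\subset X_R$. There is no infinite descending chain starting at $(Z_0,\{g\})$. Otherwise, the images in $\pi_n(X_R)$ of its finite sets would generate a submodule, or a normal subgroup, $N\ni g$ with $N=IN$, against Lemma \ref{solve}(i). So the restriction of $\prec$ to the pairs that can be reached from $(Z_0,\{g\})$ is analytic and well-founded, and it has countable rank.

On the other hand, let $(Z,F)$ be such a pair, with $Z\subset X_R$ and with $F$ mapping into $I^\alpha\pi_n(X_R)$. Then its rank is at least $\alpha$. Indeed, for $\beta<\alpha$ the membership of $F$ in $I^{\beta+1}$ is witnessed by finitely many elements of $I^\beta$ and finitely many homotopies. These lie in an admissible subcomplex $Z'\supset Z$. This gives $(Z',F')\prec(Z,F)$ with $F'$ mapping into $I^\beta$, and we conclude by induction. Hence $g\notin I^\alpha\pi_n(X_R)$ for some countable $\alpha$.
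\end{proof}

\subsection{The proof}

We prove Theorem \ref{main} for a slightly larger class of spaces. Let $X$ be a connected finite complex with a map $X\to K(G,1)\vee S^n$ that is an isomorphism on $\pi_1$. Assume that some $\iota\in\pi_n(X)$ is sent to the inclusion of $S^n$. This holds for $X=K\vee S^n$.

By (B1), the group $\pi=\pi_1(X_R)$ is $HR$-local and $\pi_n(X_R)$ is a local $\pi$-module. Fix a countable ordinal $\alpha$. By Proposition \ref{deep},
$$
b_\alpha(\iota)\in I^\alpha\pi_n(X_R).
$$
Take $M$, $m$ and $e$ as in Proposition \ref{detect}, and form the Borel construction
$$
Y=E\Gamma\times_\Gamma K(M,n).
$$
This space is $HR$-local by (B1). The homomorphism $G\to\Gamma$ and the element $m$ define a map $K(G,1)\vee S^n\to Y$, and hence a map $X\to Y$, which extends to $X_R$. The induced map $\pi_n(X_R)\to M$ is a $\Phi$-map sending $\iota$ to $m$. By (S1) it sends $b_\alpha(\iota)$ to $b_\alpha(m)=e\ne0$.

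Therefore $I^\alpha\pi_n(X_R)\ne0$ for every countable $\alpha$. By Theorem \ref{upper} the length is exactly $\omega_1$, and Theorem \ref{main} follows.\hfill$\square$

\begin{proof}[Proof of Corollary \ref{coro}]
The argument above applies with $n=2$ to $K\vee S^2$. It also applies to the connected sum of $S^2\times S^{d-2}$ with any closed smooth $d$-manifold with fundamental group $G$, and such manifolds exist for all $d\ge4$. Since $\pi_2(X^\wedge_\bq)$ has length at most $\omega$, the kernel $N$ in the statement contains $I^\omega\pi_2(X_\bq)$. Hence $I^\alpha N\supset I^{\omega+\alpha}\pi_2(X_\bq)\ne0$ for every countable $\alpha$.
\end{proof}

\subsection{On fundamental groups}

Sums of zeros are not available in a nonabelian group. To prove Theorem \ref{group} we replace them by commutators with infinite products, and we use new generators at each step.

Let $G'$ be generated by $b$ and by elements $s_q,t_q$, $q\in\mathbb N$, subject to two families of relations. First, $s_q$ and $t_q$ commute with $s_p$ and $t_p$ whenever $p\ne q$. Second, $b$ commutes with all the elements $s_q^it_qs_q^{-i}$, $i\in\bz$. Let $\pi$ be the $HR$-localization of $G'$.

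For an infinite set $Q\subset\mathbb N$, put $q=\min Q$ and fix a partition of $Q\setminus\{q\}$ into infinite sets $Q_1,Q_2,\ldots$. Define $b_{\alpha,Q}\in\pi$ by $b_{0,Q}=[s_q,b]$ and, for countable $\alpha>0$,
$$
b_{\alpha,Q}=[t_q,\xi_1],\qquad\text{where}\quad \xi_j=b_{\alpha_j,Q_j}\,[s_q,\xi_{j+1}],\quad j\ge1 .
$$

\begin{lemma}\label{gdeep}
$b_{\alpha,Q}\in I^\alpha\pi$.
\end{lemma}

\begin{proof}
By induction and uniqueness of solutions, $b_{\alpha,Q}$ commutes with $s_p^it_ps_p^{-i}$ whenever $p\notin Q$. Let $\beta<\alpha$. By induction, almost all $b_{\alpha_j,Q_j}$ lie in $I^\beta\pi$, and then so do almost all $\xi_j$, by the last assertion of Lemma \ref{solve}. Thus $\xi_1=wg$, where $g\in I^\beta\pi$ and $w$ is a word in conjugates of the $b_{\alpha_j,Q_j}$ by powers of $s_q$. As $q\notin Q_j$, the element $w$ commutes with $t_q$. Hence $b_{\alpha,Q}=w[t_q,g]w^{-1}\in I^{\beta+1}\pi$.
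\end{proof}

For each $q$ let $\Delta_q=\mathfrak t_q\rtimes\{s_q^r\}_{r\in\bq}$, where $\mathfrak t_q=\bq[[T]]$ and $s_q^r$ acts by $e^{rT}$. Put $t_q=1\in\mathfrak t_q$ and $\Delta=\bigoplus_q\Delta_q$. The group $(\prod\mathfrak t_q)\rtimes\bigoplus\bq$ is an inverse limit of rational nilpotent groups, and $\Delta$ is the kernel of its projection onto the vector space $\prod\mathfrak t_q/\bigoplus\mathfrak t_q$. So $\Delta$ is $HR$-local.

Let $\mathcal B$ be the class of $\bq\Delta$-modules obtained from zero by iterating products and central extensions. It is closed under tensoring with finite dimensional unipotent modules. For $M\in\mathcal B$, the group $M\rtimes\Delta$ is $HR$-local by (B2). If $m\in M$ is fixed by all the $\mathfrak t_q$, then $b\mapsto m$ defines a homomorphism $G'\to M\rtimes\Delta$, which extends to $\pi$. We denote the image of $b_{\alpha,Q}$ by $b_{\alpha,Q}(m)$. It lies in $M$ and is natural in $(M,m)$. It vanishes if $\Delta_{\min Q}$ acts trivially on $M$.

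\begin{proof}[Proof of Theorem \ref{group}]
By Lemma \ref{gdeep} and Theorem \ref{upper}, it suffices to construct, for all $\alpha$ and $Q$, a module $M\in\mathcal B$ and an element $m$ as above with $b_{\alpha,Q}(m)\ne0$. We arrange that $\Delta_p$ acts trivially on $M$ for $p\notin Q$.

Let $q=\min Q$. Let $\Delta$ act on $\bq[T]/(T^j)$ through $s_q^r\mapsto e^{rT}$, with $\mathfrak t_q$ and the other $\Delta_p$ acting trivially. For $\alpha=0$ take $M=\bq[T]/(T^2)$ and $m=1$.

For $\alpha>0$, choose $(M_j,m_j)$ for $(\alpha_j,Q_j)$ and let $e_j=b_{\alpha_j,Q_j}(m_j)\ne0$. Put
$$
H_j=M_j\otimes\bq[T]/(T^j),\qquad H=\prod_jH_j,\qquad h=(m_j\otimes1)_j .
$$
The element $b_{\alpha_j,Q_j}(h)$ has component $e_j\otimes1$ in $H_j$, and its other components vanish. So the image of $\xi_1$ in $H$ is $\xi=(e_j\otimes T^{j-1})_j$.

Every $\Delta_p$ with $p\ne q$ acts trivially on $\overline H=H/\bigoplus H_j$. Let $B$ be the rational group ring of $\{s_q^r\}$, which embeds in $\bq[[T]]$. In $\overline H$, the class $\overline\xi$ is nonzero and invariant, while $B\overline h$ is free of rank one. So $B\overline h\oplus\bq\overline\xi$ is a submodule of $\overline H$.

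The $B$-module $\mathfrak t_q$ is torsion free over a B\'ezout domain, hence flat, and so its dual $\mathfrak t_q^*$ is injective. There is therefore a $B$-linear map $\overline H\to\mathfrak t_q^*$ that kills $\overline h$ and sends $\overline\xi$ to the constant term functional. It amounts to a $\Delta$-invariant bilinear form $\kappa\colon\mathfrak t_q\times H\to\bq$ with $\kappa(-,h)=0$ and $\kappa(1,\xi)=1$.

Define $M=H\oplus\bq e$, with $e$ invariant. An element $\eta\in\mathfrak t_q$ acts by $h'\mapsto h'+\kappa(\eta,h')e$ for $h'\in H$, while $s_q^r$ and the other $\Delta_p$ act on $H$ as before. This is a $\Delta$-action by the invariance of $\kappa$, and $M\in\mathcal B$. The element $m=h$ is fixed by all the $\mathfrak t_p$. Finally, $b_{\alpha,Q}(m)=(t_q-1)\xi=e\ne0$.
\end{proof}

\subsection{A final remark}

Theorem \ref{main} concerns the higher homotopy groups of a finite complex, whereas the group in Theorem \ref{group} is not finitely generated. We do not know whether the fundamental group of the localization of a finite complex can have length $\omega_1$. The operation $W$ is built from the addition of a module, and we have no exact nonabelian substitute for it involving only finitely many operators.

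\end{document}
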